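\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\JJ}{\mathfrak{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\kom}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\mathbb{M}_2}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
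\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local innerness and separability]{Locally inner automorphisms of separably acting $C^*$-algebras are inner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L40; Secondary 46L05, 46L80}
\keywords{$C^*$-algebra, locally inner automorphism, diagonal sum}

\begin{abstract}
An automorphism of a unital $C^*$-algebra is \textit{locally inner} if it keeps every element in its unitary orbit. Sherman proved that such an automorphism is inner when the algebra is a von Neumann algebra with separable predual. We prove this for every unital $C^*$-algebra which acts faithfully on a separable Hilbert space. If the algebra is norm separable, we show that it is enough to preserve the unitary orbits of self-adjoint elements; this stronger statement fails for separably acting algebras. We apply both theorems to diagonal sums of automorphism orbits. We also settle Sherman's problems on cardinality and on $n$-local innerness: the minimal cardinals are all $\aleph_1$, and the notions of $n$-local innerness, $1 \leq n \leq \aleph_0$, are all different.
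\end{abstract}

\maketitle

\begin{quote}
\textit{``\dots ab uno disce omnes.''} (Virgil, \underline{Aeneid})
\end{quote}

\section{Introduction} \label{S:intro}

Our subject is the following family of properties, introduced by Sherman (\cite{S1,S2}).

\begin{definition}
An automorphism $\theta$ of a unital $C^*$-algebra $\AAA$ is \textbf{inner on} a set $F \subseteq \AAA$ if some unitary $u \in \AAA$ satisfies $\theta(x) = uxu^*$ for all $x \in F$. For a cardinal $n$, it is \textbf{$n$-locally inner} if it is inner on every set with at most $n$ elements, and \textbf{locally inner} means $1$-locally inner. It is \textbf{$\frac12$-locally inner} if it is inner on $\{h\}$ for every self-adjoint $h$.
\end{definition}

Call a $C^*$-algebra \textit{separably acting} if it has a faithful representation on a separable Hilbert space. Our two main results, proved in Sections \ref{S:acting} and \ref{S:half}, are
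\begin{align}
\text{locally inner} &\ \Rightarrow\ \text{inner}, &&\text{if $\AAA$ is separably acting;} \label{E:one}\\
\text{$\tfrac12$-locally inner} &\ \Rightarrow\ \text{inner}, &&\text{if $\AAA$ is separable.} \label{E:two}
\end{align}
Their common generalization is false (Proposition \ref{T:nohalf}). Section \ref{S:ds} draws the consequences for diagonal sums. Section \ref{S:ex} contains examples which, together with \eqref{E:one}, solve Problems 4.1 and 4.2 of \cite{S1}.

Throughout, $\AAA$ is a unital $C^*$-algebra with unitary group $\U(\AAA)$, and automorphisms preserve adjoints. The letters $\M$ and $\N$ denote von Neumann algebras, $W^*(\cdot)$ is the unital von Neumann subalgebra generated by a set, and $c(\cdot)$ is central support. A \textit{partition} is a finite family of nonzero projections with sum $1$. We write $\kom$ for the compact operators on $\ell^2$ and $\{e_{ij}\}$ for the matrix units of $\Mt$.

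\smallskip

Two cases of \eqref{E:one} were available before. Sherman proved it for von Neumann algebras with separable predual, and showed that it fails for a larger $\text{II}_1$ factor (\cite[Theorems 2.1 and 2.5]{S1}). He asked about separable $C^*$-algebras. That case follows at once from a recent theorem of Tian and Xu (\cite[Theorem B]{TX}): a separable $C^*$-algebra contains an element which is fixed by no automorphism except the identity. A separably acting algebra need not contain such an element. For instance $[0,1]^{\omega_1}$ has a countable dense subset, while each continuous function on it depends on only countably many coordinates. We will instead find an element adapted to the given automorphism.

A positive solution of the generator problem for von Neumann algebras has been announced in \cite{O}. We do not use it. It would replace Lemma \ref{T:bimod} below, but it does not by itself give \eqref{E:one}, since a generator of the weak closure of $\AAA$ may lie outside $\AAA$. It also implies that in von Neumann algebras the notions of $n$-local innerness, $1 \leq n \leq \aleph_0$, coincide, in contrast to our Theorem \ref{T:nloc}.

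The precedent for \eqref{E:two} is a theorem of Haagerup and St\o rmer, who obtained the same implication for finite von Neumann algebras with separable predual (\cite[Proposition 12.5]{HS1}, \cite[Lemma 2.2]{HS2}). Here one cannot hope to find a self-adjoint $h$ such that every unitary implementing $\theta$ at $h$ implements it everywhere, because the unitary may be multiplied by $e^{ith}$. The proof of \eqref{E:two} has to construct a new unitary, and it is independent of the proof of \eqref{E:one}.

\section{Locally inner automorphisms of separably acting algebras} \label{S:acting}

We first look for good elements in a von Neumann algebra, and then move them into a weakly dense $C^*$-subalgebra by a category argument. The refinement of partitions in the next proof is Popa's technique (\cite{P}).

\begin{lemma} \label{T:bimod}
Let $\N$ be finite with separable predual, and let $\h$ be a separable Hilbert space with commuting normal unital left and right actions of $\N$. There are self-adjoint $h,k \in \N$ such that any vector commuting with $h$ and $k$ commutes with $\N$.
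\end{lemma}

\begin{proof}
Let $\h_c$ be the space of vectors commuting with $\N$, let $\h_0$ be the closed span of $\N \h_c$, and let $\h_1 = \h_0^\perp$. Both $\h_0$ and $\h_1$ are sub-bimodules.

\textit{Step 1: if $e \in \N$ is a projection and $\xi \in e\h_1 e$ commutes with $e\N e$, then $\xi = 0$.} Let $z_n$ be the spectral projection for $[\frac1n,1]$ of the center-valued trace of $e$. By comparison, $z_n = \sum_{j=1}^n v_jv_j^*$ for partial isometries with $v_j^*v_j \leq e$. Put $\eta = \sum_j v_j \xi v_j^* \in \h_1$. For $a \in \N$,
$$a\eta = \sum_{i,j} v_i (v_i^* a v_j) \xi v_j^* = \sum_{i,j} v_i \xi (v_i^* a v_j) v_j^* = \eta a.$$
So $\eta \in \h_c \cap \h_1 = 0$. Since $v_j^*e \in e \N e$, we get $z_n \xi = e \eta e = 0$. Now use $z_n \uparrow c(e)$.

\textit{Step 2: the choice of $h$.} For a partition $\PP = \{e_i\}$, the map $E_\PP \xi = \sum e_i \xi e_i$ is the orthogonal projection onto the vectors commuting with $\PP$. We claim that for each $\xi \in \h_1$ there is a refinement $\PP'$ of $\PP$ with
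\begin{equation} \label{E:refine}
\|E_{\PP'}\xi\|^2 \leq \tfrac34 \|E_\PP \xi\|^2.
\end{equation}
We may assume $\xi' = E_\PP \xi \neq 0$. Let $\mathcal{D} = \bigoplus e_i \N e_i$. The vector of least norm in the closed convex hull of $\{w \xi' w^* \mid w \in \U(\mathcal{D})\}$ commutes with $\mathcal{D}$, so it is zero by Step 1. Hence $\operatorname{Re}\langle w \xi' w^*, \xi' \rangle < \frac12 \|\xi'\|^2$ for some $w \in \U(\mathcal{D})$, which we can take to have finite spectrum. Refine $\PP$ by the spectral projections of $w$. Then $E_{\PP'}\xi = E_{\PP'}(\frac12(\xi' + w\xi'w^*))$, and \eqref{E:refine} follows.

Apply \eqref{E:refine} repeatedly, visiting each member of a countable dense subset of $\h_1$ infinitely often. This gives successively finer partitions $\PP_n$ with $E_{\PP_n} \to 0$ strongly on $\h_1$. Let $\A$ be a maximal abelian *-subalgebra of $\N$ containing them, and let $h$ be a self-adjoint generator of $\A$. No nonzero vector of $\h_1$ commutes with $h$.

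\textit{Step 3: the choice of $k$.} Fix a faithful normal tracial state on $\N$. The left and right actions of $\A$ on $L^2(\N)$ generate an abelian von Neumann algebra $\mathcal{C}$. Write $L^2(\N)$ as a direct integral of nonzero Hilbert spaces over a probability space, with diagonal algebra $\mathcal{C}$. Take self-adjoint $y_n \in \N$ with $\|y_n\| \leq 2^{-n}$ and dense span in $L^2(\N)$. At almost every point $s$ we have $\sum \|y_n(s)\| < \infty$ and some $y_n(s) \neq 0$. For such $s$, the sequences $(t_n) \in [0,1]^{\mathbb{N}}$ with $\sum t_n y_n(s) = 0$ form a null set for product Lebesgue measure. By Fubini's theorem some $k = \sum t_n y_n$ is nonzero almost everywhere, and so is a separating vector for $\mathcal{C}$.

If $a \in \N$ commutes with $h$ and $k$, then $a \in \A$, and the operator $\xi \mapsto a\xi - \xi a$ belongs to $\mathcal{C}$ and kills $k$. This operator must vanish. Thus $\mathcal{Q} = W^*(h,k)$ has relative commutant equal to the center of $\N$.

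\textit{Step 4.} Let $E$ project $\h$ onto the vectors commuting with $h$ and $k$, equivalently with $\mathcal{Q}$. By Step 2, $E\h_1 = 0$. Let $y \in \N$ and $\eta \in \h_c$. For $w \in \U(\mathcal{Q})$ we have $E(wyw^*\eta) = E(w(y\eta)w^*) = E(y\eta)$. The element $y_0$ of least $L^2$ norm in the weak* closed convex hull of the $wyw^*$ commutes with $\mathcal{Q}$, so it is central. Therefore $E(y\eta) = E(y_0\eta) = y_0 \eta \in \h_c$. It follows that $E\h = \h_c$.
\end{proof}

Let $\theta \in \Aut(\M)$. For a subset or element $F$ of $\M$, define
$$I(F) = \{v \in \M \mid vy = \theta(y)v \text{ for all } y \in F \cup F^*\}.$$
This space is weak* closed, and $I(F) = I(W^*(F))$. We call $x \in \M$ a \textit{test element} for $\theta$ if $I(x) = I(\M)$. When $\theta$ is the identity these are the irreducible operators, whose norm density is proved in \cite{FSW,AMSSY}. We borrow the block matrix perturbation used for that purpose.

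\begin{proposition} \label{T:dense}
If $\M$ has separable predual and $\theta \in \Aut(\M)$, the test elements for $\theta$ are norm dense in $\M$.
\end{proposition}

\begin{proof}
Suppose first that $p \in \M$ is a finite or properly infinite projection. Then there are self-adjoint $h_p,k_p \in p\M p$ such that for $v \in \theta(p)\M p$,
\begin{equation} \label{E:corner}
vy = \theta(y)v \text{ for } y = h_p,k_p \quad \Rightarrow \quad vy = \theta(y)v \text{ for all } y \in p \M p.
\end{equation}
In the properly infinite case $p\M p$ is generated by two self-adjoint elements (\cite[Theorem 2]{W}). In the finite case $q = p \vee \theta(p)$ is finite as well. Apply Lemma \ref{T:bimod} to $\N = p\M p$ and $\h = \theta(p) L^2(q \M q) p$, formed with a faithful normal tracial state and with the left action given by $\theta$.

Now take $a + ib \in \M$, with $a,b$ self-adjoint. After an arbitrarily small norm perturbation there is a partition $\{p_i\}$ such that
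\begin{enumerate}
\item each $p_i$ is finite or properly infinite;
\item $a = \sum \lambda_i p_i$ with the $\lambda_i$ distinct, and $p_i b p_i \in \R p_i$;
\item $c(p_i b p_j) = c(p_i)c(p_j)$ for $i \neq j$.
\end{enumerate}
To arrange this, approximate $a$ by an element with finite spectrum, and then do the same for the compressions of $b$ to the eigenprojections of $a$. Split the eigenprojections of these compressions into finite and properly infinite parts, and move the $\lambda_i$ apart. Lastly, for $i<j$, comparison provides a partial isometry $w \in p_i \M p_j$ with central support $c(p_i)c(p_j) - c(p_ibp_j)$; add a small positive multiple of $w + w^*$ to $b$.

By (3), the span of $(p_i \M p_i)\, b\, (p_j \M p_j)$ is weak* dense in $p_i \M p_j$ for $i \neq j$. So the corners $p_i \M p_i$ and the off-diagonal entries of $b$ generate $\M$. Put
$$x = \Big(a + t \sum_j h_{p_j}\Big) + i\Big(b + t \sum_j k_{p_j}\Big).$$
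For all small $t>0$ the $p_j$ are spectral projections of the real part of $x$. Then $W^*(x)$ contains all the $p_j$, $h_{p_j}$, $k_{p_j}$, and the off-diagonal entries of $b$. If $v \in I(x)$, we may apply \eqref{E:corner} to $vp_j = \theta(p_j)v$ and find that $v \in I(p_j \M p_j)$ for each $j$. Thus $v \in I(\M)$.
\end{proof}

\begin{theorem} \label{T:acting}
Let $\AAA$ be separably acting and $\theta \in \Aut(\AAA)$. There is a dense $G_\delta$ set of $x \in \AAA$ with the following property: if $u \in \U(\AAA)$ and $\theta(x) = uxu^*$, then $\theta = \Ad(u)$. In particular, every locally inner automorphism of $\AAA$ is inner.
\end{theorem}

\begin{proof}
Given a faithful unital representation $\pi$ on a separable space, represent $\AAA$ by $\bigoplus_{n \in \Z} \pi \circ \theta^n$. The space is still separable, and a shift implements $\theta$, so $\theta$ extends to an automorphism of $\M = \AAA''$. The unit ball of $\M$ is weak* compact and metrizable. The complement of $I(\M)$ in this ball is relatively open, hence a union of weak* compact sets $K_1, K_2, \dots$. Let
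$$C_j = \{x \in \M \mid I(x) \cap K_j \neq \varnothing\}.$$
The test elements are exactly the elements lying in no $C_j$.

Each $C_j$ is closed under *-strong limits of bounded sequences. Indeed, suppose $x_n \to x$ in this sense and $v_n \in I(x_n) \cap K_j$. Along a subsequence $v_n \to v \in K_j$ weakly. Then $v_n x_n \to vx$ weakly because $x_n \to x$ strongly, and $\theta(x_n)v_n \to \theta(x)v$ weakly because $\theta(x_n)^* \to \theta(x)^*$ strongly. The same holds for the $x_n^*$, so $v \in I(x)$.

In particular $\AAA \setminus C_j$ is norm open in $\AAA$. To see that it is dense, take $a \in \AAA$ and $\eps > 0$. Proposition \ref{T:dense} gives a test element $x \in \M$ with $\|x - a\| < \eps$. By Kaplansky's density theorem, applied to $x-a$, there are $x_n \in \AAA$ with $\|x_n - a\| < \eps$ and $x_n \to x$ *-strongly. Since $x \notin C_j$, some $x_n \notin C_j$.

By Baire's theorem the test elements in $\AAA$ form a dense $G_\delta$ set. If $x$ is one of them and $\theta(x) = uxu^*$, then $u \in I(x) = I(\M)$.
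\end{proof}

\section{Testing on self-adjoint elements} \label{S:half}

We begin with a consequence of the standard fact that a pure state of a separable algebra is determined by its vanishing at a suitable positive element.

\begin{lemma} \label{T:irr}
If $\AAA$ is separable and $\theta \in \Aut(\AAA)$ is $\frac12$-locally inner, then $\pi \circ \theta$ is unitarily equivalent to $\pi$ for every irreducible representation $\pi$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a vector state of $\pi$, let $\{x_n\}$ be dense in the unit ball of $L = \{x \mid \varphi(x^*x) = 0\}$, and put $a = \sum 2^{-n}x_n^*x_n$. A state vanishing at $a$ vanishes on $L + L^*$, which is $\ker \varphi$ by purity (\cite[Proposition 3.13.6]{Pe}); so it equals $\varphi$. If $\theta(a) = uau^*$, this applies to $\varphi \circ \Ad(u^*) \circ \theta$. Thus the irreducible representations $\pi$ and $\pi \circ \theta$ have a vector state in common.
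\end{proof}

So $\theta$ is implemented in each irreducible representation by a unitary, unique up to a scalar. The task is to choose these scalars so that all the unitaries come from one element of $\AAA$. We will read the scalars off the bottom of the spectrum of a single positive element.

\begin{theorem} \label{T:half}
Every $\frac12$-locally inner automorphism of a separable unital $C^*$-algebra is inner.
\end{theorem}

\begin{proof}
Let $\theta \in \Aut(\AAA)$ be such an automorphism.

\textit{Step 1: a generic positive element.} Let $\s$ be the set of positive $g \in \AAA$ such that $\pi(g)$ is noninvertible for every irreducible $\pi$. It contains $0$ and is norm closed. Let $\Phi$ be the set of continuous functions $[0,\infty) \to [0,1]$. Fix a dense sequence $\{u_j\}$ in $\U(\AAA)$, and consider the closed sets
$$F_{j,n} = \{g \in \s \mid \|\theta(f(g)) - u_j f(g) u_j^*\| \leq \tfrac1n \text{ for all } f \in \Phi\}.$$
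Their boundaries relative to $\s$ are closed and nowhere dense in $\s$. By Baire's theorem some $h \in \s$ lies in none of these boundaries. Choose $v \in \U(\AAA)$ with $\theta(h) = vhv^*$, and put $\beta = \Ad(v^*) \circ \theta$. It suffices to show that $\beta$ is inner.

Given $\eps > 0$, take $n \geq 2/\eps$ and $j$ with $\|u_j - v\| \leq \frac{1}{2n}$. Then $h \in F_{j,n}$, so $h$ is an interior point of $F_{j,n}$. Consequently there is $\delta = \delta(\eps) > 0$ such that
\begin{equation} \label{E:near}
\|\beta(f(g)) - f(g)\| \leq \eps \qquad (f \in \Phi,\ g \in \s,\ \|g - h\| \leq \delta).
\end{equation}

\textit{Step 2: square-zero elements.} For this $\delta$ let $b = (\delta - h)_+$ and $\BB = \overline{b \AAA b}$. Since $h \in \s$, we have $\pi(b) \neq 0$ for every irreducible $\pi$. We claim that
\begin{equation} \label{E:nil}
\|\beta(x^*x) - x^*x\| \leq 2\eps \qquad (x \in \BB,\ \|x\| \leq 1,\ x^2 = 0).
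\end{equation}
For such $x$ set $g_x = (h - \delta)_+ + \delta x^*x$. The two summands are orthogonal, and $\|g_x - h\| = \|\delta x^*x - \min(h,\delta)\| \leq \delta$. Moreover $g_x \in \s$. For if $\pi(x) \neq 0$, then $\pi(g_x)$ kills the range of $\pi(x)$; and if $\pi(x) = 0$, it kills the range of $\pi(b)$. With $f(t) = \min(t/\delta,1)$ we have $x^*x = f(g_x) - f(g_0)$, so \eqref{E:nil} follows from \eqref{E:near}.

\textit{Step 3: the choice of scalars.} Let $\pi$ be irreducible. By Lemma \ref{T:irr} there is a unitary $W_\pi$ with $\pi \circ \beta = \Ad(W_\pi) \circ \pi$. It commutes with $\pi(h)$. For $r>0$ let $\h_r \neq 0$ be the spectral subspace of $\pi(h)$ for $[0,r)$. The spectra of the unitaries $W_\pi|_{\h_r}$ are nested nonempty compact sets. Multiplying $W_\pi$ by a scalar, we arrange that they all contain $1$. This normalization does not involve $\eps$. We claim that
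\begin{equation} \label{E:scalar}
\|(W_\pi - 1)|_{\h_\delta}\| \leq 4\eps, \qquad \delta = \delta(\eps).
\end{equation}

The hereditary subalgebra $\BB$ acts irreducibly on the closed range of $\pi(b)$, which is $\h_\delta$. Let $\xi,\eta \in \h_\delta$ be orthonormal. Kadison's transitivity theorem (\cite[Theorem 2.7.5]{Pe}) gives self-adjoint contractions $s,y \in \BB$ with
$$\pi(s)\xi = \xi, \quad \pi(s)\eta = -\eta, \quad \pi(y)\xi = \eta, \quad \pi(y)\eta = \xi.$$
The contraction $x = s_- y s_+$ has square zero, and $T = \pi(x^*x)$ satisfies $T\xi = \xi$ and $T\eta = 0$. By \eqref{E:nil},
\begin{equation} \label{E:off}
|\langle W_\pi \xi, \eta \rangle| = |\langle (W_\pi T - TW_\pi)\xi, \eta \rangle| \leq 2 \eps.
\end{equation}
Suppose $\lambda \neq 1$ is in the spectrum of $W_\pi|_{\h_\delta}$. Take unit vectors $\zeta_1, \zeta_2 \in \h_\delta$ in the spectral subspaces for small disjoint arcs around $1$ and $\lambda$, and apply \eqref{E:off} to $(\zeta_1 \pm \zeta_2)/\sqrt2$. Shrinking the arcs gives $\frac12|1 - \lambda| \leq 2\eps$. This proves \eqref{E:scalar}.

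\textit{Step 4: the implementing unitary.} The element $b^2$ lies in no primitive ideal, so it is full. As $\AAA$ is unital, there are finitely many $a_i \in b\AAA$ with $\sum a_i^*a_i = 1$. Define
$$w_\eps = \sum \beta(a_i)^* a_i \in \AAA.$$
For every irreducible $\pi$,
$$W_\pi^* \pi(w_\eps) - 1 = \sum \pi(a_i)^* (W_\pi^* - 1) \pi(a_i).$$
The column $(\pi(a_i))_i$ is an isometry whose entries have ranges in $\h_\delta$. So \eqref{E:scalar} yields $\|\pi(w_\eps) - W_\pi\| \leq 4\eps$, however many terms the sum has. Taking the supremum over $\pi$ gives $\|w_\eps - w_{\eps'}\| \leq 4(\eps + \eps')$. Hence $w_\eps$ converges as $\eps \to 0$ to some $w \in \AAA$, and $\pi(w) = W_\pi$ for all irreducible $\pi$. Therefore $w$ is unitary and $\beta = \Ad(w)$.
\end{proof}

It is natural to try to combine the weaker hypotheses of Theorems \ref{T:acting} and \ref{T:half}. This cannot be done.

\begin{proposition} \label{T:nohalf}
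Some separably acting unital $C^*$-algebra has an outer $\frac12$-locally inner automorphism.
\end{proposition}

\begin{proof}
Fix a rank one projection $q \in \kom$, and let $\JJ$ be the $C^*$-algebra of bounded sequences $(x_n)$ in $\kom$ with $\|x_nq\| + \|qx_n\| \to 0$. Then $\AAA = \C 1 + \JJ$ acts faithfully on a countable direct sum of copies of $\ell^2$. With $w = 1 - 2q$, the formula $\theta((x_n)) = (wx_nw)$ defines an automorphism of $\AAA$.

Let $(h_n) \in \JJ$ be self-adjoint. Each $h_n$ is diagonalizable, so it commutes with a finite rank projection $p_n$ satisfying $\|p_nq - q\| < \frac1n$. The unitary $u_n = w(1 - 2p_n)$ lies in $1 + \kom$, and $u_n h_n u_n^* = wh_nw$. Also $u_nq \to q$ and $qu_n \to q$, so $(u_n) \in \AAA$. Thus $\theta$ is $\frac12$-locally inner.

Suppose a unitary $(v_n) \in \lambda 1 + \JJ$ implements $\theta$. Since $\JJ$ contains the finitely supported sequences, each $v_n$ is a unimodular multiple of $w$. Computing modulo $\kom$ shows that $v_n = \lambda w$. But then $(v_n - \lambda)q = -2\lambda q$ does not tend to zero.
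\end{proof}

\section{Diagonal sums} \label{S:ds}

Write $[x]$ for the orbit of $x$ under all automorphisms of the algebra containing it. Sherman showed that the \textit{diagonal sum}
\begin{equation} \label{E:ds}
([x],[y]) \mapsto \left[(\begin{smallmatrix} x & 0 \\ 0 & y \end{smallmatrix})\right],
\end{equation}
from pairs of orbits in $\AAA$ to orbits in $\Mt(\AAA)$, is well-defined exactly when every automorphism of $\AAA$ is locally inner (\cite[Corollary 3.5]{S1}). For von Neumann algebras with separable predual he could then delete the word ``locally.'' We can now say more.

\begin{corollary}
Consider the following conditions on $\AAA$:
\begin{enumerate}
\item every automorphism of $\AAA$ is inner;
\item the map \eqref{E:ds} is well-defined;
\item the map \eqref{E:ds} is well-defined on orbits of self-adjoint elements.
\end{enumerate}
If $\AAA$ is separably acting, then \textnormal{(1)} and \textnormal{(2)} are equivalent. If $\AAA$ is separable, all three are equivalent.
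\end{corollary}

\begin{proof}
Clearly (1) $\Rightarrow$ (2) $\Rightarrow$ (3). For the converses we follow \cite[Theorem 3.3]{S1}. Let $\theta \in \Aut(\AAA)$ and $\|x\| < 1$, and suppose that $\gamma \in \Aut(\Mt(\AAA))$ carries $d = (\begin{smallmatrix} x & 0 \\ 0 & x+2 \end{smallmatrix})$ to $(\begin{smallmatrix} \theta(x) & 0 \\ 0 & x+2 \end{smallmatrix})$. By holomorphic functional calculus $\gamma$ fixes $e_{11} \otimes 1$ and $e_{22} \otimes 1$, so $\gamma(e_{12} \otimes 1) = e_{12} \otimes u$ for a unitary $u$. The commutator of $d$ with $e_{12} \otimes 1$ is $-2e_{12} \otimes 1$. Applying $\gamma$ to this identity gives $\theta(x)u = ux$.

Thus (2) makes every automorphism locally inner, and (3) makes every automorphism $\frac12$-locally inner. Now apply Theorems \ref{T:acting} and \ref{T:half}.
\end{proof}

\section{Examples and comments} \label{S:ex}

\subsection{The minimal cardinality}

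Problem 4.1 of \cite{S1} asks for the smallest algebra with an outer locally inner automorphism, and for the smallest in which, in addition, every automorphism is locally inner. Size is measured either by the cardinality of a dense set or by the dimension of a faithful representation. By Theorem \ref{T:acting} all four cardinals are uncountable. One example shows, with no set theoretic hypothesis, that they all equal $\aleph_1$.

\begin{theorem} \label{T:card}
There is a unital $C^*$-algebra with a dense subset of cardinality $\aleph_1$, acting faithfully on a Hilbert space of dimension $\aleph_1$, whose automorphisms are all $\aleph_0$-locally inner but not all inner.
\end{theorem}

\begin{proof}
We use the rigid dendrites of de Groot and Wille (\cite{GW}). These are one-dimensional metric continua, built from an arc by repeatedly attaching small finite stars at the midpoints of all free segments. By choosing the sizes of the stars one obtains, for any infinite $S \subseteq \{3,4,\dots\}$, a dendrite whose branch points are dense and whose branching orders are the members of $S$, each occurring once. Such a space has no self-homeomorphism but the identity, and different sets $S$ give nonhomeomorphic spaces.

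In the compact ordinal space $[0,\omega_1]$, replace the isolated points $\alpha$ by pairwise nonhomeomorphic dendrites $T_\alpha$ of this kind. Call the result $X$, and let $q: X \to [0,\omega_1]$ be the collapsing map. The topology of $X$ is generated by the open subsets of the $T_\alpha$ and the preimages of open sets under $q$; it is compact and Hausdorff. The $T_\alpha$ are the nontrivial components of $X$ and have dense union, so $X$ has no nontrivial self-homeomorphism. For $\gamma < \omega_1$ the clopen set $X_\gamma = q^{-1}([0,\gamma])$ is metrizable, and it is one-dimensional by the countable sum theorem. Put
$$\AAA = \{f \in C(X,\Mt) \mid f(\omega_1) \in \C 1\}.$$
The sets $X \setminus X_\gamma$ form a neighborhood base at $\omega_1$, and countably many countable ordinals have a countable supremum. So any countable subset of $\AAA$ lies in one of the separable subalgebras
$$\AAA_\gamma = C(X_\gamma,\Mt) \oplus \C 1_{X \setminus X_\gamma}.$$
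This gives a dense set of cardinality $\aleph_1$, and hence a faithful representation of dimension $\aleph_1$.

Any $\theta \in \Aut(\AAA)$ acts trivially on the center $C(X)$. Its restriction to $C(X_\gamma,\Mt)$ is therefore given by a continuous map $X_\gamma \to \U(\Mt)/\T$. This map lifts to $\U(\Mt)$, because principal circle bundles over a one-dimensional compact metric space are trivial. Extending the lift by $1$ shows that $\theta$ is inner on $\AAA_\gamma$. So $\theta$ is $\aleph_0$-locally inner.

Finally, pointwise conjugation by $e_{11} - e_{22}$ is outer, since every unitary of $\AAA$ is scalar on some $T_\alpha$.
\end{proof}

\subsection{The hierarchy of $n$-local innerness}

Problem 4.2 of \cite{S1} asks whether $m$-local and $n$-local innerness differ when $m < n \leq \aleph_0$. They always do.

\begin{theorem} \label{T:nloc} ${}$
\begin{enumerate}
\item For each integer $m \geq 1$, some unital $C^*$-algebra has an automorphism which is $m$-locally inner but not $(m+1)$-locally inner.
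\item Some unital $C^*$-algebra has an automorphism which is $m$-locally inner for every finite $m$, but not $\aleph_0$-locally inner.
\end{enumerate}
\end{theorem}

The proof uses the following facts from Brown-Douglas-Fillmore theory (\cite{BDF}). For a compact metric space $Y$, the unitary equivalence classes of unital embeddings $\tau: C(Y) \to \B(\ell^2)/\kom$ form a group $\Ext(Y)$. It is covariant in $Y$, with a surjection $g$ acting by $g_*[\tau] = [\tau \circ g^*]$. An embedding in the zero class lifts to a unital representation which is diagonal in some orthonormal basis. On finite complexes $\Ext$ is odd $K$-homology, and for odd $d$ the index pairing with $K^1(S^d)$ identifies $\Ext(S^d)$ with $\Z$. In particular, for odd $d$ there is a natural Hurewicz homomorphism $\kappa: \pi_d^s(Y) \to \Ext(Y)$ from reduced stable homotopy, which is an isomorphism for $Y = S^d$.

\begin{lemma} \label{T:bdf}
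For each $m \geq 1$ there are a unital $C^*$-algebra $\kom \subset \EE \subset \B(\ell^2)$ with $\EE/\kom$ abelian, a unitary $W \in \EE$, self-adjoint $t_0, \dots, t_{2m} \in \EE$, and a homomorphism $\ind: \U(\EE) \to \Z$, with these properties.
\begin{enumerate}
\item For any self-adjoint $x_1, \dots, x_{2m} \in \EE$ and $\eps > 0$, there is a unitary $u \in 1 + \kom$ with $\|ux_ju^* - Wx_jW^*\| < \eps$ for all $j$.
\item If $u_n \in \U(\EE)$ and $\|u_nt_ju_n^* - Wt_jW^*\| \to 0$ for all $j$, then $\ind(u_n) \neq 0$ for large $n$.
\item $\ind(u) = 0$ if $u \in C^*(1,t_0,\dots,t_{2m}) + \kom$, or if $\dist(u - \lambda 1, \kom) < 1$ for some $\lambda \in \T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d = 2m+1$ and $Z = S^{2m} \times \T$. The stable stems $\pi_1^s, \dots, \pi_d^s$ are finite (\cite{Se}); let $N$ be the product of their orders. Suppose $Y$ is a finite connected complex with $H_d(Y;\Z) = 0$. The Atiyah-Hirzebruch spectral sequence filters $\pi_d^s(Y)$ by subquotients of the groups $\widetilde{H}_{d-j}(Y;\pi_j^s)$, $0 \leq j \leq d$, and the group with $j=0$ vanishes. Hence $N \pi_d^s(Y) = 0$.

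The collapsing map $\gamma: Z \to S^{2m} \wedge \T = S^d$ has a homotopy section after suspension, so there is $\sigma \in \pi_d^s(Z)$ for which $\gamma_*\sigma$ generates $\pi_d^s(S^d)$. Choose $\tau$ with $[\tau] = N\kappa(\sigma) \in \Ext(Z)$. Then $\gamma_*[\tau] \neq 0$, while by naturality
\begin{equation} \label{E:dies}
g_*[\tau] = 0 \quad \text{for every map $g: Z \to Y$ with $Y$ as above.}
\end{equation}
Let $\EE$ be the preimage of $\tau(C(Z))$ in $\B(\ell^2)$, so that each element of $\EE$ has a symbol in $C(Z)$. Apply \eqref{E:dies} to the two coordinate projections. We obtain a unital representation $\rho: C(S^{2m}) \to \EE$ such that $\rho(f)$ has symbol $f$, and a unitary $W \in \EE$ whose symbol is the coordinate $z$ of $\T$. Let $t_0, \dots, t_{2m}$ be the images under $\rho$ of the coordinates of $S^{2m} \subset \R^{2m+1}$.

To prove (1), triangulate $S^{2m}$ and $\T$, and give $Z$ the product piecewise linear structure. After a small perturbation the symbols $f_j$ of the $x_j$ are piecewise linear. The image $Y$ of
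$$g = (f_1, \dots, f_{2m}, z): Z \to \R^{2m} \times \T$$
is then a compact connected subpolyhedron of a $d$-dimensional polyhedron. So $H_d(Y;\Z)$ injects into $H_d(\R^{2m} \times \T;\Z) = 0$. By \eqref{E:dies} there is an orthonormal basis in which each $x_j$ is diagonal plus compact, and in which $W - D \in \kom$ for a diagonal unitary $D$. Obtain $D_n$ from $D$ by changing the first $n$ diagonal entries to $1$. The $D_n$ commute with diagonal operators and tend *-strongly to $1$, so $\|D_nx_j - x_jD_n\| \to 0$. For large $n$, the unitary $u = WD_n^* \in 1 + \kom$ is as required.

Since $\gamma_*[\tau] \neq 0$, the index map of $\tau$ on $K^1(Z)$ is nonzero. As $K^1(S^{2m}) = 0$, the group $K^1(Z)$ is generated by the unitaries $zp + (1-p)$, for projections $p \in \mathbb{M}_r(C(S^{2m}))$, $r \geq 1$. Fix one with nonzero index, and let $P = (\mathrm{id} \otimes \rho)(p)$. For $u \in \U(\EE)$, define $\ind(u)$ to be the Fredholm index of $P(1 \otimes u)P$ on the range of $P$. Because $\EE/\kom$ is abelian, this is a homomorphism depending only on the symbol of $u$. By construction $\ind(W) \neq 0$.

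In (2), the unitaries $1 \otimes W^*u_n$ asymptotically commute with $P$. Their compressions are eventually invertible, and then $\ind(u_n) = \ind(W)$. In the first case of (3), $u$ has the same symbol as a unitary $\rho(f)$, and $1 \otimes \rho(f)$ commutes with $P$. In the second case the compression is a compact perturbation of an invertible operator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nloc}]
For a $C^*$-algebra $\BB$, write $\BB_\infty = \ell^\infty(\BB)/c_0(\BB)$, and identify $\BB$ with the constant sequences. When $\BB$ is unital, unitaries of $\BB_\infty$ lift to sequences of unitaries. Take the objects of Lemma \ref{T:bdf}. Given $m$ elements of $\EE_\infty$, apply part (1) of the lemma, with $\eps = \frac1n$, to the real and imaginary parts of the $n$th terms of representing sequences. This shows:
\begin{equation} \label{E:exact}
\begin{gathered}
\text{on any $m$ elements of $\EE_\infty$, $\Ad(W)$ agrees with $\Ad(u)$}\\
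\text{for some unitary $u \in 1 + \kom_\infty$.}
\end{gathered}
\end{equation}

(1) The algebra $\BB = C^*(1,t_0,\dots,t_{2m}) + \kom$ is normalized by $W$, since $\EE/\kom$ is abelian. By \eqref{E:exact}, $\Ad(W)$ is an $m$-locally inner automorphism of $\BB_\infty$. By parts (2) and (3) of the lemma it is not inner on $\{t_0, \dots, t_{2m}\}$. These $2m+1$ self-adjoint operators are real and imaginary parts of $m+1$ elements.

(2) Now let $m$ vary, and mark the objects of the lemma with a superscript $(m)$. In $\prod_m \EE^{(m)}_\infty$ consider the proper closed ideal
$$\JJ = \{(y_m) \mid \dist(y_m, \kom_\infty) \to 0\}.$$
Conjugation by $(W^{(m)})$ restricts to an automorphism $\theta$ of $\AAA = \C 1 + \JJ$. Given $n$ elements of $\AAA$, use \eqref{E:exact} on their $m$th coordinates to choose $u_m \in 1 + \kom_\infty$ for $m \geq n$, and put $u_m = W^{(m)}$ for $m < n$. Then $(u_m) \in \U(\AAA)$ implements $\theta$ on these elements.

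Consider the countable set consisting of all the $t_j^{(m)}$, each placed in coordinate $m$ with zeros elsewhere. Suppose a unitary $(u_m) \in \lambda 1 + \JJ$ implements $\theta$ on this set. Then $|\lambda| = 1$, and we can fix $m$ with $\dist(u_m - \lambda 1, \kom_\infty) < 1$. Lift $u_m$ to a sequence of unitaries in $\EE^{(m)}$. Their indices are eventually nonzero by part (2) of the lemma and eventually zero by part (3), a contradiction.
\end{proof}

\subsection{Algebras without a unit}

For a nonunital algebra one usually allows implementing unitaries from the multiplier algebra. Theorem \ref{T:acting} holds in this setting with the same proof, since the multipliers lie in the weak closure of a faithful nondegenerate representation. Theorem \ref{T:half} applies to unitizations, and so covers implementation by unitaries from the unitization. We have not proved its analogue for multiplier unitaries: Step 1 uses norm separability of the unitary group, and Step 4 uses the unit.

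\end{document}
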